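\documentclass[nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\sym}{\mathop{\rm sym}}
\newcommand{\tC}{\widetilde C}

\begin{document}

\title{Generalization of DGLAP for the singlet $g_1$ to next-to-leading logarithms of small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explicit expressions are obtained for both eigenvalues of the singlet anomalous dimension matrix of $g_1$. They sum the double logarithms $\alpha_s^n/\omega^{2n-1}$ and the whole next tower $\alpha_s^n/\omega^{2n-2}$ at finite $N_c$ and $n_f$. They follow from infrared evolution equations whose constants are fixed, with redundancy, by known results. We find the first correction to the singlet intercept, predict four-loop terms and combine the resummation with NNLO DGLAP.
\end{abstract}

\maketitle

\section{Introduction}

The $Q^2$-dependence of $g_1$ is usually described by DGLAP, whose polarized splitting functions are known to three loops \cite{nlo,mvvns,mvv}. At small $x$ the $n$-loop term contains $\ln^{2n-2}x$, $\ln^{2n-3}x$, and so on. We call the first two towers LL and NLL.

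The LL tower was summed by Bartels, Ermolaev and Ryskin (BER) \cite{ber,bv} with the Infrared Evolution Equations (IREE) of Kirschner and Lipatov \cite{kl}. Ermolaev, Greco and Troyan added the running coupling and a part of the single logarithms, and combined the result with NLO DGLAP \cite{egt}. The dipole equations of Ref.~\cite{ckt} have since been solved at LL and large $N_c$, with a result that differs slightly from BER starting at four loops \cite{bk}. Single-logarithmic terms of a dipole kernel were studied in Ref.~\cite{ktt}. Subleading towers have been summed for the even-spin unpolarized anomalous dimensions \cite{dkmv,gdl}, but those methods do not cover the odd spins relevant to $g_1$, cf.\ Ref.~\cite{mv}. To our knowledge, the NLL tower of the singlet $g_1$ has not been summed.

In the present paper we sum it for the eigenvalues of the $\overline{\rm MS}$ anomalous dimension matrix. As in Refs.~\cite{kl,ber,egt}, the form of the equations rests on factorization of the softest partons and on counting logarithms. It is not proved graph by graph. For this reason we test it against more fixed-order results than are needed to determine it.

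\section{Difference between the double-logarithmic approximation and our approach}

Let $a=\alpha_s/4\pi$, $\beta_0=(11C_A-2n_f)/3$, $\tC=C_F-C_A/2$ and
$\gamma(\omega)=\int_0^1dx\,x^{\omega-1}\sum_n a^{n+1}\Delta P^{(n)}(x)$.
We count $a\sim\omega^2$, so that the LL and NLL parts of $\gamma$ are of order $\omega$ and $\omega^2$.

The one-loop kernel is $A/\omega+B+O(\omega)$. After a constant rescaling of the gluon density, in the basis $(q,g)$,
\begin{equation}\label{ab}
A=\begin{pmatrix}2C_F&\rho\\ \rho&8C_A\end{pmatrix},\qquad
B=\begin{pmatrix}C_F&-2\rho\\ -\rho/2&\beta_0-8C_A\end{pmatrix},\qquad \rho^2=-8n_fC_F .
\end{equation}
For colour-octet exchange the real emission terms change their colour factors and the virtual ones do not \cite{octet}. This gives
\begin{equation}\label{ab8}
A_8=\begin{pmatrix}2\tC&\sigma\\ \sigma&4C_A\end{pmatrix},\qquad
B_8=\begin{pmatrix}3C_F-2\tC&-2\sigma\\ -\sigma/2&\beta_0-4C_A\end{pmatrix},\qquad
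\sigma=\frac{\rho}{2}\sqrt{\frac{C_A}{C_F}} .
\end{equation}
We also use $G={\rm diag}(C_F,C_A)$, $P={\rm diag}(0,1)$, $\xi={\rm diag}(1,\tfrac12)$ and $\sym X=(X+X^T)/2$. A prime means $d/d\omega$.

In this notation the BER result is $\gamma(\omega-\gamma)=F_0$, where
\begin{equation}\label{ll}
F_0=aA-\frac{8a}{\omega}Q_0,\qquad Q_0=G^{1/2}m_0G^{1/2},\qquad
\omega m_0=aA_8+m_0^2+2C_Aa\,m_0' .
\end{equation}
Let $2C_Ap_i$ and $\Pi_i$ be the eigenvalues and projectors of $A_8$, and let $\bar\alpha=2C_Aa$, $z=\omega/\sqrt{\bar\alpha}$. The octet amplitude is then expressed through parabolic cylinder functions:
\begin{equation}\label{m0}
m_0=\sum_i m_i\Pi_i,\qquad m_i=\sqrt{\bar\alpha}\,p_i\,{\cal D}_{p_i-1}(z)/{\cal D}_{p_i}(z).
\end{equation}

Our result is that, to NLL accuracy, the eigenvalues of $\gamma$ are
\begin{equation}\label{main}
\lambda_\pm=\tfrac12\Big[\bar\omega-\sqrt{\bar\omega^2-4F_\pm}\,\Big],\qquad \bar\omega=\omega+\beta_0a ,
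\end{equation}
where $F_\pm$ are the eigenvalues of $F=F_0+\delta F$ and
\begin{equation}\label{df}
\delta F=a\omega\sym B+\frac{a^2}{\omega}\kappa-\frac{8a}{\omega}G^{1/2}\delta m\,G^{1/2}
+4a\{\xi-P,Q_0\}+\frac{2C_Aa}{\omega}\{P,F_0\}+\frac{16a}{C_A\omega}Q_0PQ_0 .
\end{equation}
Here
\begin{equation}\label{kappa}
\kappa=\begin{pmatrix}0&6\rho C_A\\ 6\rho C_A&44C_A^2-16n_f\tC\end{pmatrix},
\end{equation}
and, with $D=B_8-\beta_0/2$,
\begin{equation}\label{dm}
\delta m=m_0\xi m_0+\sum_{i,j}Y_{ij}\big(\Pi_iD\Pi_j+\Pi_jD^T\Pi_i\big),\qquad
Y_{ij}=\frac{m_im_j-\omega m_i+\bar\alpha p_i}{2C_A(1+p_j-p_i)} .
\end{equation}
The zeros of the denominator of $Y_{ij}$ are removable. The next two sections derive these formulae.

\section{Infrared evolution equations with next-to-leading accuracy}

Introduce a cut-off $\mu$ on transverse momenta. Let $h_{ij}(\omega)$ and $m_{ij}(\omega)$ be the Mellin amplitudes, with respect to $L=\ln(s/\mu^2)$, for forward helicity-dependent scattering of partons $i$ and $j$. The amplitude $h$ is a colour singlet of negative signature, and $\omega h$ is the Mellin transform of $s\Delta\sigma$. The amplitude $m$ is the colour octet of positive signature of Ref.~\cite{ber}. Their Born values are $aA/\omega$ and $aA_8/\omega$.

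Differentiation with respect to $\mu$ selects loops with $k_\perp\sim\mu$, which we call soft. The LL terms of the IREE are of order $\omega^2$ and contain one soft loop. At order $\omega^3$ one logarithm is lost. This can happen through the coupling, at an end of the rapidity integration of the soft loop, at the upper end $k_\perp^2\sim s$ of the evolution, or because two soft loops have comparable momenta. We take these in turn.

\subsection{The coupling}

The $\overline{\rm MS}$ anomalous dimensions in $d=4-2\epsilon$ do not depend on $\epsilon$. They can therefore be calculated at $\epsilon=-\beta_0a+\dots$, where the coupling does not run and a change of scheme is a similarity transformation. The phase space of a soft loop contains $(k_\perp^2)^{-\epsilon}$. Absorbing this factor into the amplitudes replaces $\omega$ by $\omega-\epsilon=\bar\omega$ on the left-hand side of the IREE. The same argument underlies the even-spin equation of Ref.~\cite{gdl}.

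Other $O(\epsilon)$ corrections are of relative order $\omega^2$. The finite renormalization associated with $\gamma_5$ is $1+O(a/\omega)$ and changes the eigenvalues only beyond NLL.

\subsection{One soft loop}

\emph{A soft $t$-channel pair.} Write $k=\alpha p+\beta p'+k_\perp$ and $u=s\alpha\beta$. The two amplitudes joined by the pair supply a factor $u^\omega$. The numerator of a quark pair is $k_\perp^2/u$. A gluon pair couples on each side through the antisymmetrized product of two field strengths, which gives $\det(\delta^{ij}-2k^ik^j/u)=1-2k_\perp^2/u$. At fixed $k_\perp$ the loop is the residue at the double pole $u=k_\perp^2$:
\begin{equation}
\frac{d}{du}\big[k_\perp^2u^{\omega-1}\big]=(\omega-1)(k_\perp^2)^{\omega-1},\qquad
\frac{d}{du}\big[u^\omega-2k_\perp^2u^{\omega-1}\big]=(2-\omega)(k_\perp^2)^{\omega-1}.
\end{equation}
Relative to $\omega=0$, these are $1-\omega$ and $1-\omega/2$. Hence $h^2$ and $m^2$ become $hvh$ and $mvm$, with $v=1-\omega\xi$.

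\emph{Hard collinear splitting.} At either end of the rapidity range the soft parton takes a finite fraction of the momentum of an external parton. This adds $a(\Gamma^Th+h\Gamma)$ with a constant matrix $\Gamma$. Replacing the upper amplitude by the photon amplitude gives a linear equation with kernel $vh+a\Gamma$. At one loop this must be the DGLAP kernel, so
\begin{equation}\label{gam}
\Gamma=B+\xi A=\begin{pmatrix}3C_F&-\rho\\0&\beta_0-4C_A\end{pmatrix},\qquad
\Gamma_8=B_8+\xi A_8=\begin{pmatrix}3C_F&-\sigma\\0&\beta_0-2C_A\end{pmatrix}.
\end{equation}
The regular part of the DGLAP kernel is used in a similar way for the BFKL equation in Ref.~\cite{ccs}.

\emph{A soft gluon between external lines} \cite{gribov,kl}. Its rapidity range is $L$, the ends being already counted in $\Gamma$ and $\Gamma_8$. The Sudakov term $2C_Aa\,m'$ is therefore unchanged. In the singlet only the phase $i\pi$ (the Glauber gluon) survives. It gives $-(8a/\omega)G^{1/2}mG^{1/2}$, and the ratio of signature factors corrects this only at relative order $\omega^2$.

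\subsection{Two soft loops with comparable momenta}

Such a configuration loses a transverse logarithm. It reaches NLL only if lines with momenta of order $\mu$ span a rapidity interval, which restores a factor $1/\omega$. One more parton with $k_\perp\sim\mu$ is then emitted, at the cost of $a$ times a number and a colour factor.

In the singlet channel an interval can be spanned in two ways. The first is a $q\bar q$ or $gg$ pair, joined to the harder subgraph through $h$. The second is the Glauber gluon accompanied by $m$. (The Glauber gluon accompanied by one more gluon is the $gg$ pair and is not counted again.) Joining two such intervals gives three terms:
\begin{equation}\label{J}
J=\frac a\omega\Big[hKh+h\Lambda+\Lambda^Th+G^{1/2}mMmG^{1/2}\Big],\qquad \Lambda=R\,m\,G^{1/2}.
\end{equation}
The colour factors allow
\begin{equation}\label{KRM}
K=\begin{pmatrix}K_q&k_3\rho\\ k_3\rho&c_1C_A+k_4n_f\end{pmatrix},\quad
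R=\begin{pmatrix}l_1\sqrt{C_F}&0\\ l_2\rho/\sqrt{C_F}&2c_2\sqrt{C_A}\end{pmatrix},\quad
M=\begin{pmatrix}l_3&0\\0&4c_3\end{pmatrix},
\end{equation}
with $K_q=k_1C_F+k_2C_A$. The entries set to zero would need an additional power of $a$. We keep all ten numbers $k_i,l_i,c_i$ as unknowns.

The octet equation has no such term. If the exchange between two soft loops is local, the loops factorize and are already counted in $mvm$. Two gluons spanning an interval have the other signature. A quark pair spanning an interval has the singlet kernel with a different colour factor, plus the Sudakov logarithm. The constant in that kernel is $K_q$, which is found below to vanish.

\subsection{Wide-angle scattering}

At $L=0$ the cross section has a finite value of order $a^2$. Since it equals $\omega h$, this adds a source $a^2\kappa/\omega$ to the singlet equation. The corresponding boundary value of $m$ adds only $O(a^2)$, which is beyond NLL. Collecting all terms,
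\begin{align}
\bar\omega m&=aA_8+2C_Aa\,m'+mvm+a(\Gamma_8^Tm+m\Gamma_8),\label{eqm}\\
\bar\omega h&=aA+\frac{a^2}{\omega}\kappa-\frac{8a}{\omega}G^{1/2}mG^{1/2}+hvh+a(\Gamma^Th+h\Gamma)+J,\label{eqh}\\
\gamma&=\Big(v+\frac a\omega K\Big)h+a\Gamma+\frac a\omega\Lambda .\label{eqg}
\end{align}

We calculate $\kappa$ from the polarized tree cross sections \cite{bms}. Put $\tau=-t/s$, $\bar\tau=1-\tau$ and $T=\tau^2+\bar\tau^2$. In our normalization they are
\begin{align}
w_{qq}&=2C_F\Big[T\Big(\frac{C_F}{\tau\bar\tau}-C_A+n_f\Big)-4\tC\frac{\bar\tau^2}{\tau}-\frac{2\tC}{\tau\bar\tau}\Big]+\rho^2\,\frac{2-\tau}{2\tau},\nonumber\\
w_{qg}&=2\rho\,\tau(2-\tau)\Big[\frac{C_A}{\tau^2}+\frac{C_F}{\bar\tau}\Big],\\
w_{gg}&=8C_A^2\Big[\frac{2}{\tau\bar\tau}-3+\tau\bar\tau\Big]-4n_fT\Big[\frac{C_F}{\tau\bar\tau}-C_A\Big].\nonumber
\end{align}
Integration over $\tau\bar\tau>\mu^2/s$ gives $(A^2-8G^{1/2}A_8G^{1/2})L+\Sigma$. The logarithm agrees with Eq.~(\ref{ll}), and
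\begin{equation}
\Sigma_{qq}=8C_F^2-2\beta_0C_F-\tfrac12\rho^2,\quad
\Sigma_{qg}=-\rho(C_F+2C_A),\quad
\Sigma_{gg}=-4\beta_0C_A-8C_A^2+8n_fC_F .
\end{equation}
The $a^2/\omega^2$ term of the solution of Eq.~(\ref{eqh}) must equal $\Sigma$. Thus
$\kappa=\Sigma-\Gamma^TA-A\Gamma+A\xi A+\beta_0A$, which is Eq.~(\ref{kappa}).

\subsection{Solution}

Put $m=m_0+\delta m$ and ${\cal L}y=\omega y-\{m_0,y\}-\bar\alpha y'$. Equation (\ref{eqm}) becomes
\begin{equation}\label{lin}
{\cal L}\,\delta m=a(\Gamma_8^Tm_0+m_0\Gamma_8-\beta_0m_0)-\omega m_0\xi m_0 ,
\end{equation}
which has a unique solution as a series in $a$. By Eq.~(\ref{ll}),
${\cal L}(m_0\xi m_0)=a(A_8\xi m_0+m_0\xi A_8)-\omega m_0\xi m_0$.
The remaining source is $a(D^Tm_0+m_0D)$. Between $\Pi_i$ and $\Pi_j$ the operator ${\cal L}$ acts as $\omega-m_i-m_j-\bar\alpha\,d/d\omega$, and
\begin{align}
{\cal L}(m_im_j)&=\bar\alpha(p_im_j+p_jm_i)-\omega m_im_j,\nonumber\\
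{\cal L}(\omega m_i)&=\bar\alpha(\omega p_i-m_i)-\omega m_im_j,\qquad
{\cal L}(1)=\omega-m_i-m_j .
\end{align}
Hence ${\cal L}Y_{ij}=am_i$, which gives Eq.~(\ref{dm}).

Next write Eq.~(\ref{eqg}) as $\gamma=Uh+W$, with $U=v+aK/\omega$. Equation (\ref{eqh}) then reads $\bar\omega h=S+hUh+W^Th+hW$, where $S$ collects the terms without $h$. Up to $O(\omega^4)$,
\begin{equation}
f\equiv\gamma(\bar\omega-\gamma)=US+\omega W+(W^T-W)h .
\end{equation}
At LL both $h$ and $f=F_0$ are symmetric, and they have common symmetric projectors. The last term, and any antisymmetric correction, therefore leave the eigenvalues unchanged at first order. So $f$ has the eigenvalues of $F=\sym(US+\omega W)$, that is,
\begin{align}\label{Fgen}
F={}&F_0+a\omega\sym B+\frac{a^2}{\omega}\kappa-\frac{8a}{\omega}G^{1/2}\delta m\,G^{1/2}+4a\{\xi,Q_0\}\nonumber\\
&+\frac{a}{2\omega}\{K,F_0\}+a\sym\big(Rm_0G^{1/2}\big)+\frac a\omega G^{1/2}m_0Mm_0G^{1/2}.
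\end{align}
This gives Eq.~(\ref{main}). It remains to find the constants in the second line.

\section{Comparison with DGLAP at two and three loops}

The non-singlet quantity $f_{ns}$ is described by the $qq$ entries with $\rho=\sigma=0$. For the singlet we compare two invariants. Let $t_k$ be the coefficient of $a^k/\omega^{2k-3}$ in $\tr f-f_{ns}$, and $s_k$ that of $a^{k+1}/\omega^{2k-3}$ in $(\tr f^2-f_{ns}^2)/2$. Below $\ell=\ln x$, and $\ell^k$ transforms to $(-1)^kk!/\omega^{k+1}$.

\subsection{Two loops}

The known small-$x$ terms, in the standard basis, are \cite{nlo}
\begin{align}
\Delta P^{(1)}_{ns}&=C_F\big[(4C_A-6C_F)\ell^2+(2\beta_0-20C_F+8C_A)\ell\big],\qquad
\Delta P^{(1)}_{ps}=-4n_fC_F(\ell^2+\ell),\nonumber\\
\Delta P^{(1)}_{qg}&=-n_f\big[(2C_F+4C_A)\ell^2+(18C_F-4C_A)\ell\big],\nonumber\\
\Delta P^{(1)}_{gq}&=C_F\big[(4C_F+8C_A)\ell^2+(16C_A-8C_F)\ell\big],\\
\Delta P^{(1)}_{gg}&=(16C_A^2-4n_fC_F)\ell^2+(4\beta_0C_A+24C_A^2-20n_fC_F)\ell .\nonumber
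\end{align}
They give $16C_F\tC a^2/\omega$ for the NLL part of $f_{ns}$, and
\begin{equation}
t_2=60C_A^2-16n_f\tC,\qquad s_2=736C_A^3-32\beta_0C_A^2+64n_fC_A^2-352n_fC_FC_A .
\end{equation}
The first line of Eq.~(\ref{Fgen}) contains no free constants. Its $a^2/\omega$ term has the entries $16C_F\tC$, $9\rho C_A$ and $60C_A^2-16n_f\tC$, and it already reproduces all three results.

The contribution $j\,a^2/\omega$ of the second line must therefore satisfy $j_{ns}=\tr j=\tr Aj=0$. Its entries are
\begin{align}
j_{qq}&=2C_F(K_q+l_1\tC)+k_3\rho^2,\nonumber\\
j_{gg}&=k_3\rho^2+8(c_1+c_2)C_A^2+4(2k_4-l_2)n_fC_A,\\
2j_{qg}/\rho&=K_q+(c_1+c_2)C_A+k_4n_f+k_3(2C_F+8C_A)+l_1C_A/2+2l_2\tC .\nonumber
\end{align}
The first condition gives $K_q=-l_1\tC$. The second gives $k_3=0$, $c_2=-c_1$ and $l_2=2k_4$. The third then requires $j_{qg}=0$, so $k_4=0$ and $l_1(C_A-C_F)=0$. Only $l_3$, $c_1$ and $c_3$ remain.

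\subsection{The non-singlet at three loops}

To lowest order, Eq.~(\ref{lin}) gives $\delta m=a^2d/\omega^2$, with
\begin{equation}
d_{qq}=2\tC(6C_F-2\tC-\beta_0)+n_fC_A,\quad d_{qg}=-\sigma(C_F+2C_A),\quad
d_{gg}=4\beta_0C_A-24C_A^2+6n_fC_A .
\end{equation}
The $a^3/\omega^3$ term of $f_{ns}$ is then $C_F\tC(16\beta_0-32C_F-64C_A+4l_3\tC)$. The known $\ell^3$ coefficient \cite{mvvns} is
\[
\tfrac{40}{9}C_FC_A^2-\tfrac{14}{9}C_F^2C_A-4C_F^3+\tfrac{20}{9}C_F^2n_f-\tfrac{16}{9}C_FC_An_f ,
\]
which gives $C_F\tC(16\beta_0-32C_F-64C_A)$. All three colour structures agree for $l_3=0$.

\subsection{Supersymmetry at all orders}

For $C_F=C_A=n_f$ we have ${\cal N}=1$ super Yang--Mills theory. One polarized eigenvalue at spin $\omega$ then equals the leading unpolarized eigenvalue at spin $1+\omega$ \cite{susy}. The latter is governed by BFKL and has only single logarithms. With $C_A=1$ it equals $4a/\omega-3a$ to NLL accuracy, so the corresponding eigenvalue of $f$ must be
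\begin{equation}\label{susy}
4a-16a^2/\omega^2-3a\omega+36a^2/\omega .
\end{equation}

In this theory $A=2A_8$, and the relevant projector is $\Pi=3-A_8$. It has $p=1$, so $m_0=2a/\omega$ exactly on this eigenvector. Writing $\langle X\rangle=\tr\Pi X$, we find
\[
\langle P\rangle=-1,\quad \langle\xi\rangle=\tfrac32,\quad \langle\Gamma_8\rangle=3,\quad
\langle B\rangle=-3,\quad \langle\kappa\rangle=12 .
\]
The source in Eq.~(\ref{lin}) is $6a^2/\omega-6a^2/\omega=0$, so $\langle\delta m\rangle=0$ to all orders. Equation (\ref{Fgen}) then gives Eq.~(\ref{susy}) plus the single term $16(c_1-c_3)a^3/\omega^3$. Hence $c_3=c_1$, and the absence of all higher terms is an all-order test. With $q=2G^{1/2}mG^{1/2}/C_A$, Eq.~(\ref{J}) has become a perfect square:
\begin{equation}
J=c_1C_A\,\frac a\omega\,(h-q)P(h-q).
\end{equation}

\subsection{The singlet at three loops}

Omitting the non-singlet part, the $a^3/\omega^3$ term of $F$ has the entries
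\begin{align}
qq:&\quad -(24+8c_1)\,n_fC_AC_F,\nonumber\\
qg:&\quad \rho C_A\big[(10-c_1)C_F+(11+\tfrac{11}{2}c_1)C_A\big],\\
gg:&\quad (224+16c_1)C_A^3-32\beta_0C_A^2-(56-4c_1)n_fC_A^2 .\nonumber
\end{align}
For $N_c=3$, with $\delta=c_1-4$, this gives
\begin{equation}\label{pred}
t_3=4608+432\,\delta-(392-4\delta)n_f,\qquad
s_3=-22464+10368\,\delta-\big(\tfrac{23344}{3}+192\,\delta\big)n_f-96n_f^2 .
\end{equation}
The three-loop results \cite{mvv} for $N_c=3$ are
\begin{align}
\Delta P^{(2)}_{ps}&=-\tfrac{344}{27}n_f\,\ell^4+\big(-\tfrac{2464}{27}n_f+\tfrac{32}{27}n_f^2\big)\ell^3,\nonumber\\
\Delta P^{(2)}_{qg}&=\big(-\tfrac{151}{3}n_f+\tfrac{16}{9}n_f^2\big)\ell^4+\big(-\tfrac{1168}{3}n_f+\tfrac{832}{27}n_f^2\big)\ell^3,\nonumber\\
\Delta P^{(2)}_{gq}&=\big(\tfrac{11512}{81}-\tfrac{128}{27}n_f\big)\ell^4+\big(\tfrac{72112}{81}-\tfrac{3200}{81}n_f\big)\ell^3,\\
\Delta P^{(2)}_{gg}&=\big(504-\tfrac{766}{27}n_f\big)\ell^4+\big(3792-\tfrac{9692}{27}n_f-\tfrac{32}{27}n_f^2\big)\ell^3 .\nonumber
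\end{align}
They give
\begin{equation}
t_3=4608-392n_f,\qquad s_3=-22464-\tfrac{23344}{3}n_f-96n_f^2 .
\end{equation}
The $n_f^0$ terms fix $c_1=4$. The $n_f$ and $n_f^2$ terms of $t_3$ and $s_3$ are then four independent tests, and all hold exactly. Inserting the constants in Eq.~(\ref{Fgen}) gives Eq.~(\ref{df}).

\section{Combining DGLAP with the higher-loop contributions}

We first list the consequences beyond three loops. Without quarks, and with $C_A=1$, one has $m_0=4a\omega/(\omega^2-2a)$ and $\delta m=m_0^2/2+(8-\beta_0)am_0'$. Then $F$ is rational:
\begin{equation}
F=8a-\frac{8am_0}{\omega}+(\beta_0-8)a\omega-4am_0
+\frac a\omega\Big[76a-\frac{32am_0}{\omega}+12m_0^2-8(8-\beta_0)am_0'\Big].
\end{equation}
Expanding Eq.~(\ref{main}) with $\beta_0=11/3$ gives
\begin{equation}
\Delta P^{(3)}_{gg}\big|_{n_f=0}=C_A^4\Big(\frac{56}{5}\,\ell^6+\frac{7576}{45}\,\ell^5+\dots\Big).
\end{equation}
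The first coefficient is that of BER and the second is new. For $N_c=3$ and any $n_f$, the $a^4/\omega^5$ term of $\tr F-f_{ns}$ is $103680-\frac{44816}{3}n_f-\frac{160}{3}n_f^2$. This leads to
\begin{equation}\label{four}
\big(\Delta P^{(3)}_{ps}+\Delta P^{(3)}_{gg}\big)\Big|_{\ell^5}
=\frac{68184}{5}-\frac{251896}{135}\,n_f+\frac{15016}{405}\,n_f^2 .
\end{equation}
The non-singlet $\ell^5$ coefficient implied by the same equations is $18.515-0.9745\,n_f$. It could be tested against Ref.~\cite{gmsy}, but we have not made that comparison.

At fixed $\alpha_s$ the intercept $\omega_0$ is the branch point $\bar\omega^2=4F_+$ of the larger eigenvalue. Let $\langle\ \rangle$ now denote the trace with the corresponding projector of $F_0$. The NLL shift is
\begin{equation}
\delta\omega_0=\frac{2\langle\delta F\rangle-\beta_0a\,\omega}{\omega-2\langle F_0'\rangle},
\end{equation}
evaluated at the BER point. In units $\bar\alpha=1$ and for $N_c=3$, the pair $(\langle\delta F\rangle,\langle F_0'\rangle)$ equals $(-3.27,\,0.380)$ for $n_f=0$ and $(-2.28,\,0.399)$ for $n_f=4$. With $\bar\alpha=3\alpha_s/2\pi$,
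\begin{equation}\label{intercept}
\omega_0=3.66\sqrt{\bar\alpha}-4.57\,\bar\alpha\quad(n_f=0),\qquad
\omega_0=3.45\sqrt{\bar\alpha}-3.53\,\bar\alpha\quad(n_f=4).
\end{equation}
For $\alpha_s=0.18$ and $n_f=4$ the correction lowers $\omega_0$ from $1.01$ to $0.71$. It is large enough that further terms may matter.

To cover large $x$ as well, we follow the subtraction procedure of Ref.~\cite{egt}, but apply it to the invariants $T_1=\tr\gamma$ and $T_2=\det\gamma$. NNLO DGLAP determines $T_k$ through order $a^{k+2}$. Let $T_k^{\rm res}$ be calculated from Eq.~(\ref{main}), and let $\widetilde T_k$ be its expansion through that order. We define
\begin{equation}\label{match}
\hat T_k=T_k^{\rm NNLO}+(1-\omega^2)\big[T_k^{\rm res}-\widetilde T_k\big],\qquad
\hat\lambda_\pm=\tfrac12\hat T_1\pm\sqrt{\tfrac14\hat T_1^2-\hat T_2}\,.
\end{equation}
These eigenvalues agree with $\overline{\rm MS}$ through three loops at every $\omega$, and they contain the LL and NLL towers to all orders. The added term vanishes at large $\omega$. The factor $1-\omega^2$ preserves the first moments and acts only beyond NLL.

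\section{Conclusion}

Equations (\ref{main})--(\ref{dm}) extend the resummation of the singlet anomalous dimensions of $g_1$ by one complete tower of logarithms, at finite $N_c$ and $n_f$. The two-loop NLL terms follow from the one-loop kernels and tree cross sections. One singlet three-loop number is used as input and four others are reproduced. The supersymmetric limit is correct to all orders. The new consequences are the four-loop coefficient (\ref{four}), the intercepts (\ref{intercept}) and the combined eigenvalues (\ref{match}).

The all-order statement relies on the classification of soft configurations in Sec.~III. Its LL part is that of BER, so a four-loop calculation would test it and also decide between Refs.~\cite{ber} and \cite{bk}. We have not resummed the NLL coefficient functions, nor the individual $\overline{\rm MS}$ matrix elements, which require the transformation to that scheme beyond its effect on the eigenvalues.

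\begin{thebibliography}{99}
\bibitem{nlo} R.~Mertig and W.L.~van Neerven, Z. Phys. C70 (1996) 637; W.~Vogelsang, Phys. Rev. D54 (1996) 2023.
\bibitem{mvvns} S.~Moch, J.A.M.~Vermaseren and A.~Vogt, Nucl. Phys. B688 (2004) 101.
\bibitem{mvv} S.~Moch, J.A.M.~Vermaseren and A.~Vogt, Nucl. Phys. B889 (2014) 351, arXiv:1409.5131.
\bibitem{ber} J.~Bartels, B.I.~Ermolaev and M.G.~Ryskin, Z. Phys. C70 (1996) 273; C72 (1996) 627.
\bibitem{bv} J.~Bl\"umlein and A.~Vogt, Phys. Lett. B386 (1996) 350.
\bibitem{kl} R.~Kirschner and L.N.~Lipatov, Nucl. Phys. B213 (1983) 122.
\bibitem{egt} B.I.~Ermolaev, M.~Greco and S.I.~Troyan, hep-ph/0307128; \emph{Generalization of the DGLAP for the structure function $g_1$ to the region of small $x$}, arXiv preprint (March 2005).
\bibitem{ckt} F.~Cougoulic, Y.V.~Kovchegov, A.~Tarasov and Y.~Tawabutr, JHEP 07 (2022) 095.
\bibitem{bk} J.~Borden and Y.V.~Kovchegov, arXiv:2304.06161; arXiv:2508.00195.
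\bibitem{ktt} Y.V.~Kovchegov, A.~Tarasov and Y.~Tawabutr, arXiv:2104.11765.
\bibitem{dkmv} J.~Davies, C.-H.~Kom, S.~Moch and A.~Vogt, arXiv:2202.10362.
\bibitem{gdl} V.N.~Velizhanin, Mod. Phys. Lett. A32 (2017) 1750213; A.N.~Manashov, S.~Moch and L.A.~Shumilov, JHEP 09 (2025) 106.
\bibitem{mv} S.~Moch and A.~Vogt, arXiv:2605.03889.
\bibitem{octet} M.~Diehl, D.~Ostermeier and A.~Sch\"afer, JHEP 03 (2012) 089; A.V.~Manohar and W.J.~Waalewijn, Phys. Rev. D85 (2012) 114009.
\bibitem{ccs} M.~Ciafaloni, D.~Colferai and G.P.~Salam, Phys. Rev. D60 (1999) 114036.
\bibitem{gribov} V.N.~Gribov, Sov. J. Nucl. Phys. 5 (1967) 280.
\bibitem{bms} J.~Babcock, E.~Monsay and D.~Sivers, Phys. Rev. D19 (1979) 1483.
\bibitem{susy} A.P.~Bukhvostov, G.V.~Frolov, L.N.~Lipatov and E.A.~Kuraev, Nucl. Phys. B258 (1985) 601; A.V.~Belitsky, D.~M\"uller and A.~Sch\"afer, Phys. Lett. B450 (1999) 126.
\bibitem{gmsy} T.~Gehrmann, A.~von Manteuffel, V.~Sotnikov and T.-Z.~Yang, arXiv:2604.09534.
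\end{thebibliography}

\end{document}
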